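# Infraparticle States in Non-Relativistic QED: Exact Asymptotics in the Infrared Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the dressed one-electron states of non-relativistic QED depend on the infrared cutoff $\sigma$. Their distance from the limiting infraparticle states is $c_P\,\sigma|\ln\sigma|^{1/2}+O(\sigma)$, where $c_P$ is an explicit function of the velocity and the renormalized mass tensor. The mass shell has a complete asymptotic expansion in powers of $\sigma$ and $\ln\sigma$, with the first logarithm at order $\sigma^3$. These results hold at every coupling, with or without spin, for all subluminal momenta outside countably many spheres. At small coupling there are no exceptions in $|P|\le p<1$.

## I. Introduction

We consider one non-relativistic electron coupled to the quantized radiation field, at fixed total momentum $P$. A moving electron carries infinitely many soft photons, and the fiber Hamiltonian has no ground state in Fock space when the velocity $\nabla E_P$ is nonzero [8]. Since Fröhlich's work on Nelson's model [6], the usual remedy is to switch off the interaction below a frequency $\sigma$, remove the photon cloud by a Bogoliubov transformation, and let $\sigma\to0$. Pizzo [15] made this procedure constructive by a multiscale perturbation scheme.

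For QED, the appropriate transformation was found by Chen and Fröhlich [3]. Chen, Fröhlich and Pizzo [5, Theorem III.1] treated a spinless electron at small coupling $\alpha$ and $|P|<1/3$. They proved that the transformed ground states converge at the rate $\sigma^{1/2-\delta}$ and are Hölder continuous in $P$ with exponent $1/4-\delta$. These estimates enter their construction of scattering states [4].

Still at small coupling, Fröhlich and Pizzo [7, (III.34)] improved the rate to $\sigma^{1-\delta}$ and showed that $E_P$ is twice differentiable; see also [2]. Bach, Chen, Faupin, Fröhlich and Sigal [1] obtained every Hölder exponent below $2/3$. At arbitrary coupling, Hasler and Siebert [9] proved convergence along a sequence of photon masses for almost every $|P|<1$, without a rate.

In this paper we find the exact dependence on the cutoff, with no smallness assumption on $\alpha$.

- The rate of convergence of the dressed states is $\sigma|\ln\sigma|^{1/2}$. We identify the leading correction, a two-photon term, and compute its norm. In particular, the bound of [7] is false for $\delta=0$.
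- The energy, the velocity and the expectations of local observables have asymptotic expansions to all orders in $\sigma$ and $\ln\sigma$. We compute the energy through its first logarithmic term.
- The dressed states are Lipschitz continuous in $P$, uniformly in $\sigma$.

We use the multiscale scheme of [15] and the canonical form of the Hamiltonian from [5]. As in [12], we work with spectral projections to allow for degeneracy, and as in [9], concavity replaces smallness of the coupling. The key point is that, at a *fixed* Bogoliubov transformation, the ground states at scale $\sigma$ are analytic in the momentum on a ball of radius $\sigma^{1/2}$, much larger than the spectral gap. The complete expansion comes from a flow equation in the spirit of [16, 17].

## II. Definition of the Model

We set $\hbar$, $c$ and the bare mass equal to one, and fix an ultraviolet cutoff $\Lambda>0$ and a spin $s\in\{0,\frac12\}$. The fiber Hilbert space is
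$$\mathcal F=\mathbb C^{2s+1}\otimes\mathrm{Fock}\big(L^2(\mathbb R^3\times\mathbb Z_2)\big),$$
with annihilation operators $b_k$ and with field energy, momentum and number $H^f,P^f,N$. The polarization label is suppressed and is summed in every integral over $k$ or $\hat k=k/|k|$.

We write $b^*(F)=\int F(k)b_k^*\,dk$, $b(F)=b^*(F)^*$ and $\phi(F)=b(F)+b^*(F)$. The restrictions of $F$ to $|k|\ge\sigma$ and $|k|<\sigma$ are $F^{>\sigma}$ and $F^{<\sigma}$. With real transverse polarization vectors $e(\hat k)$ and spin matrices $\Sigma$ (zero if $s=0$), put
$$g(k)=\alpha^{1/2}|k|^{-1/2}e(\hat k)\mathbf 1_{|k|\le\Lambda},\qquad \beta(k)=-i\,\Sigma\cdot(k\wedge g(k)).$$
For $0\le\sigma\le\Lambda$, the fiber Hamiltonian is
$$H_P^\sigma=\tfrac12\big(P-P^f+\phi(g^{>\sigma})\big)^2+\phi(\beta^{>\sigma})+H^f. \tag{II.1}$$
For $s=0$ this is the operator of [5]. Let $E_P^\sigma=\inf\operatorname{spec}H_P^\sigma$ and $E_P=E_P^0$.

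The field operators are $(H^f)^{1/2}$-bounded. Hence all Hamiltonians below are closed forms on $D(|P^f|)\cap D((H^f)^{1/2})$ and depend continuously on their parameters, also at $\sigma=0$. Let $H^{<\sigma}$ be the energy of the photons with $|k|<\sigma$. If $F$ is supported there and $|F(k)|\le C|k|^{a-1/2}$ with $a\ge0$, the standard bound reads
$$\|b^\#(F)\xi\|\le C\sigma^{a+1/2}\|(H^{<\sigma}+\sigma)^{1/2}\xi\|. \tag{II.2}$$

Let $\mathcal F_\sigma\subset\mathcal F$ be the subspace with no photons below $\sigma$. Then $\mathcal F$ is the tensor product of $\mathcal F_\sigma$ and the Fock space of the soft photons. If the soft photon momenta are fixed, with sum $Q$ and energy $r\ge|Q|$, then $H_P^\sigma$ acts as $H^\sigma_{P-Q}|_{\mathcal F_\sigma}+r$. We call this the *soft fiber* $(Q,r)$. Thus, for $\sigma>0$,
$$E_P^\sigma=\inf_Q\big(\inf\operatorname{spec}H^\sigma_{P-Q}|_{\mathcal F_\sigma}+|Q|\big). \tag{II.3}$$
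It follows that $E^\sigma$ and $E$ are 1-Lipschitz in $P$. They are rotation invariant, and $E^\sigma_P-P^2/2$ is concave, being an infimum of affine functions. Finally, $H_P^\sigma\ge c(P-P^f)^2+\frac12H^f-C$ gives $E_P^\sigma\ge|P|/2-C$.

### A. The Bogoliubov transformation

For $|v|<1$ define
$$\omega_v=|k|-v\cdot k,\qquad f_v=\frac{v\cdot g}{\omega_v},\qquad G_v=g+kf_v,\qquad Y_v=\frac{G_v}{\omega_v}=\nabla_vf_v,$$
$$\ell(v)=\alpha\int_{S^2}\frac{(v\cdot e(\hat k))^2}{1-v\cdot\hat k}\,d\hat k .$$
For $\sigma>0$, the unitary $W_\sigma(v)=\exp\big(b^*(f_v^{>\sigma})-b(f_v^{>\sigma})\big)$ preserves the form domain and shifts $b_k$ to $b_k-f_v^{>\sigma}(k)$. We have
$$\int_{|k|\ge\sigma}\omega_vf_v^2=(\Lambda-\sigma)\ell(v),\qquad \int_{|k|\ge\sigma}(2gf_v+kf_v^2)=(\Lambda-\sigma)\nabla\ell(v).$$
Therefore $W_\sigma(v)H_P^\sigma W_\sigma(v)^*$ equals
$$\begin{aligned}K_P^\sigma(v):={}&\tfrac12\big(P-v-(\Lambda-\sigma)\nabla\ell(v)-P^f+\phi(G_v^{>\sigma})\big)^2+\phi(\beta^{>\sigma})\\&+H^f-v\cdot P^f+v\cdot P-\tfrac12v^2-(\Lambda-\sigma)\ell(v).\end{aligned}\tag{II.4}$$
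This formula also defines $K_P^0(v)$, and $\inf\operatorname{spec}K_P^0(v)=E_P$ by continuity.

### B. Background

We use three known facts, valid for every $\alpha$.

**(B1)** $H_P^\sigma$ is self-adjoint on the domain of $(P^f)^2+H^f$, and essentially self-adjoint on any core of that operator [10, 13].

**(B2)** If $s=0$, then $E_0\le E_P$ for all $P$, and a ground state of $H_0^0$ is unique if it exists [10].

**(B3)** If $s=\frac12$, then $H_P^\sigma|_{\mathcal F_\sigma}$ commutes with an antiunitary of square $-1$, so its eigenvalues have even multiplicity [14].

We call $P$ *subluminal*, and write $P\in\mathcal S$, if for some $\nu\in(0,1)$
$$E_{P-q}\ge E_P-\nu|q|\qquad\text{for all }q\in\mathbb R^3. \tag{II.5}$$
This is property $(\mathscr I4)$ of [5]. So $\mathcal S$ contains every momentum at which the theorem of [5] can hold.

**Lemma II.1.** *Assume (II.5), and let $\nu<\nu'<1$. For $(\alpha',\sigma,P')$ near $(\alpha,0,P)$, inequality (II.5) holds for $E^\sigma$ at $P'$ with constant $\nu'$, and $E^\sigma_{P'}=\inf\operatorname{spec}H^\sigma_{P'}|_{\mathcal F_\sigma}$. If $s=0$, then $\mathcal S$ contains the open unit ball.*

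*Proof.* For large $|q|$ use the lower bound on $E^\sigma$. For $|q|$ in a compact subset of $(0,\infty)$ use continuity. For small $|q|$, note that $(E^\sigma_{P'-q}-E^\sigma_{P'}-q^2/2)/|q|$ is nonincreasing along rays, by concavity. The inequality forces $Q\to0$ along minimizing sequences in (II.3), which gives the second claim.

If $s=0$ and $u=\nabla E_P$ exists, then (B2) and concavity give
$$E_0\le E_{P-u}\le E_P-u^2/2\le E_0+(P^2-u^2)/2 .$$
So $|u|\le|P|$. Since $E$ is 1-Lipschitz and bounded below, (II.5) follows for $|P|<1$. ∎

## III. Statement of the Main Results

Given a velocity $u$, define the $3\times3$ matrices
$$I_m=\int_{S^2}\frac{\hat G\,\hat G^{T}}{(1-u\cdot\hat k)^m}\,d\hat k,\qquad \hat G=e(\hat k)+\hat k\,\frac{u\cdot e(\hat k)}{1-u\cdot\hat k}.$$
They are positive definite, since $a\cdot\hat G=a\cdot e(\hat k)$ for $\hat k\perp a$.

**Theorem III.1.** *Let $\alpha\ge0$, $\Lambda>0$ and $s\in\{0,\frac12\}$. There are disjoint rotation invariant sets $\mathcal R_d\subset\mathcal S$, $d\ge2s+1$, which cover $\mathcal S$ up to countably many spheres centered at $0$, such that the following holds for $P\in\mathcal R_d$ and small $\sigma$.*

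**$(\mathscr J1)$** *There are a vector $u$ and a real symmetric matrix $M$ with*
$$E_{P+q}=E_P+u\cdot q+\tfrac12q\cdot Mq+O(|q|^3).$$
*The number $E_P$ is an eigenvalue of $K_P^0(u)$ of multiplicity $d$. The spectrum of $H_P^\sigma|_{\mathcal F_\sigma}$ begins with $d$ eigenvalues in $[E_P^\sigma,E_P^\sigma+O(\sigma^2)]$, followed by a gap of size $(1-|u|)\sigma+O(\sigma^{3/2})$.*

*Let $\bar E_P^\sigma$ be the mean of these $d$ eigenvalues, let $u_P^\sigma=\nabla\bar E_P^\sigma$, and let $\Pi_P^\sigma$ be the corresponding spectral projection of $K_P^\sigma(u_P^\sigma)|_{\mathcal F_\sigma}$. Put $u_P^0=u$, and let $\Pi_P^0$ be the ground state projection of $K_P^0(u)$.*

**$(\mathscr J2)$** *Every unit vector $\Phi\in\operatorname{Ran}\Pi_P^\sigma$ satisfies*
$$\Phi-\Pi_P^0\Phi=b^*(G_u^{<\sigma})\cdot M\,b^*(Y_u^{>\sigma})\,\Phi+O(\sigma). \tag{III.1}$$
*Moreover,*
$$\|\Pi_P^\sigma-\Pi_P^0\|=c_P\,\sigma|\ln\sigma|^{1/2}+O(\sigma),\qquad c_P^2=\tfrac12\alpha^2\operatorname{tr}(I_0MI_2M). \tag{III.2}$$

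**$(\mathscr J3)$** *For $P'\in\mathcal R_d$ near $P$, uniformly in small $\sigma\ge0$,*
$$\|\Pi_P^\sigma-\Pi_{P'}^\sigma\|+|u_P^\sigma-u_{P'}^\sigma|\le C|P-P'|.$$

**$(\mathscr J4)$** *There are polynomials $p_n$ such that $\bar E_P^\sigma\sim\sum_{n\ge0}\sigma^np_n(\ln\sigma)$ to all orders. Expansions of the same form hold for $u_P^\sigma$ and for $\operatorname{tr}\big(W_\sigma(u^\sigma_P)^*\,\Pi_P^\sigma\,W_\sigma(u^\sigma_P)B\big)$, where $B$ is any bounded operator on a factor $\mathcal F_\rho$, $\rho>0$. The first terms are*
$$\begin{aligned}\bar E_P^\sigma={}&E_P+\ell(u)\,\sigma+\Big(\tfrac12\nabla\ell(u)\cdot M\nabla\ell(u)-\tfrac\alpha4\operatorname{tr}(I_0M)\Big)\sigma^2\\&+\tfrac{\alpha^2}3\operatorname{tr}(I_{-1}MI_2M)\,\sigma^3\ln\sigma+O(\sigma^3),\\ u_P^\sigma={}&u+\sigma M\nabla\ell(u)+O(\sigma^2).\end{aligned}\tag{III.3}$$

**$(\mathscr J5)$** *The set $\{(\alpha,P):P\in\mathcal R_{2s+1}\}$ is open in $[0,\infty)\times\mathbb R^3$, and on it $\bar E_P^\sigma=E_P^\sigma$. It contains $(0,P)$ for every $|P|<1$. If $s=0$, it also contains $(\alpha,0)$ for every $\alpha$.*

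*All constants are locally uniform on $\{(\alpha,P):P\in\mathcal R_d\}$.*

Statement $(\mathscr J1)$ is proven in Section IV, and $(\mathscr J2)$, $(\mathscr J3)$ in Section V. Sections VI and VII contain the proofs of $(\mathscr J4)$ and $(\mathscr J5)$. In the setting of [5], the theorem has the following consequence.

**Corollary III.2.** *Let $s=0$ and $p<1$, and let $\alpha>0$ be small. For every $|P|\le p$ and small $\sigma\ge0$, the vectors $\Phi_P^\sigma=\Pi_P^\sigma\Omega/\|\Pi_P^\sigma\Omega\|$, with $\Omega$ the vacuum, are Lipschitz in $P$ uniformly in $\sigma$, and*
$$\|\Phi_P^\sigma-\Phi_P^0\|=c_P\,\sigma|\ln\sigma|^{1/2}+O(\sigma),\qquad c_P>0 .$$
*At $P=0$, the constant is $8\pi\alpha/(\sqrt6\,m_{\rm ren})$, where $M=m_{\rm ren}^{-1}\mathbf 1$.*

### A. Remarks about optimality and scope

Let $\alpha>0$. Then $c_P$ and the coefficient of $\sigma^3\ln\sigma$ vanish only if $M=0$. For $P\ne0$, rotation invariance shows that $M$ has the eigenvalue $u\cdot P/P^2$. Both coefficients are therefore positive whenever the electron moves.

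This happens on a set of positive measure at every coupling. Indeed, the minima of $E$ form a compact subset of the open set $\mathcal S$, and $E$ is not constant near a boundary point of this subset.

At strong coupling we do not prove that the exceptional spheres are absent, that $d=2s+1$ everywhere, or that $u\neq0$ for all $P\ne0$. We do not claim that the series in $(\mathscr J4)$ converge.

## IV. Proof of $(\mathscr J1)$ in the Main Theorem

### A. Canonical form and comparison of cutoffs

Let $\mathcal D$ be the set of points of $\mathcal S$ at which $E$ is differentiable. Fix $P\in\mathcal D$ and $u=\nabla E_P$, and drop the subscript $u$ from $\omega,G,Y$. Choose $\nu$ so that (II.5) holds near $(\alpha,P)$, and put $\kappa=(1-\nu)/4$. For now, constants depend only on $\Lambda$, $\nu$ and upper bounds for $\alpha$ and $|P|$.

With $q_\sigma=\sigma\nabla\ell(u)$, define $L^\sigma(q)$ by
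$$K^\sigma_{P'}(u)=L^\sigma(P'-P+q_\sigma)+E_P+u\cdot(P'-P)+\sigma\ell(u). \tag{IV.1}$$
Up to a constant independent of $\sigma$ and $q$,
$$L^\sigma(q)=\tfrac12(\Gamma^\sigma+q)^2+\phi(\beta^{>\sigma})+H^f-u\cdot P^f,$$
where $\Gamma^\sigma=P-u-\Lambda\nabla\ell(u)-P^f+\phi(G^{>\sigma})$. Write $L^\sigma=L^\sigma(0)$. By concavity,
$$\varepsilon(q):=\inf\operatorname{spec}L^0(q)=E_{P+q}-E_P-u\cdot q\le q^2/2. \tag{IV.2}$$

On $\mathcal F_\sigma$, the forms $L^0(q)$ and $L^\sigma(q)$ differ by $\frac12\|G^{<\sigma}\|^2\le C\sigma^2$. On the soft fiber $(Q,r)$ we therefore have
$$L^\sigma(q)\ge E_{P+q-Q}-E_P-u\cdot q+r-C\sigma^2.$$
The Lipschitz bound and (II.5) give, on all of $\mathcal F$,
$$L^\sigma(q)\ge\varepsilon(q)-C\sigma^2,\qquad L^\sigma\ge4\kappa H^{<\sigma}-C\sigma^2. \tag{IV.3}$$

We measure the flatness of $E$ at $P$ by
$$\mu(t)=t^2+\sup_{|q|\le t}|\varepsilon(q)|,\qquad\gamma(r)=\inf_{t>0}\frac{r+\mu(t)}t,\qquad \eta(\sigma)=\sup_{0<r\le1}\gamma(r)\min(1,\sigma/r)^\theta,$$
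where $\theta$ will be $\frac13$ or $\frac12$. The function $\gamma$ is increasing and concave, with $2\sqrt r\le\gamma(r)\le2\sqrt r+2$. Differentiability gives $\gamma(0+)=0$. Hence $\eta$ is nondecreasing, $\eta(0+)=0$, and for $\sigma\le1$
$$\begin{gathered}\eta(\sigma)\ge2\sigma^\theta,\qquad \gamma(r)\le2\eta(\sigma)(r/\sigma)^{1/2}\quad(r\ge\sigma),\\ 2^{-\theta}\eta(\sigma)\le\eta(\sigma/2)\le\max\{2^{-\theta}\eta(\sigma),\gamma(\sigma)\}.\end{gathered}\tag{IV.4}$$

Let $c_0$, and then $\eta_*$, be sufficiently small constants. We call $\sigma$ *admissible* if $\eta(\sigma)\le\eta_*$, and set
$$\rho(\sigma)=c_0\sigma/\eta(\sigma),\qquad A_\sigma=L^\sigma+\sigma,\qquad [Z]_\sigma=\|A_\sigma^{-1/2}ZA_\sigma^{-1/2}\|.$$
By (IV.3), $A_\sigma\ge4\kappa H^{<\sigma}+\sigma/2$.

**Lemma IV.1.** *Let $\sigma$ be admissible, $\eta=\eta(\sigma)$, $0\le\sigma'\le\sigma$, and $q\in\mathbb C^3$ with $|q|\le\rho(\sigma)$. Put $G'=G\,\mathbf 1_{\sigma'\le|k|<\sigma}$.*

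(a) *$[\Gamma^\sigma]_\sigma\le C\eta/\sigma$, and hence $[L^\sigma(q)-L^\sigma]_\sigma\le Cc_0$.*

(b) *$L^{\sigma'}(q)-L^\sigma(q)=\Delta_1+\Delta_2$, where*
$$\Delta_1=(\Gamma^\sigma+q)\cdot b(G')+b^*(G')\cdot(\Gamma^\sigma+q),\qquad[\Delta_1]_\sigma\le C\eta,\qquad[\Delta_2]_\sigma\le C\sigma.$$

(c) *For real $q$, $\ \inf\operatorname{spec}L^\sigma(q)|_{\mathcal F_\sigma}=\varepsilon(q)+O(\eta\sigma)$.*

*Proof.* (a) Write $A=A_\sigma$ and $\hat r=H^{<\sigma}+\sigma$. The operator $\hat r$ commutes with $A$ and $\Gamma^\sigma$, and $\hat r\le CA$. Taking $q$ of length $t$ along a coordinate axis in (IV.3) gives $\pm t\,\Gamma^\sigma_a\le A+\mu(t)$. Optimizing $t$ on each soft fiber and using (IV.4), we obtain
$$\pm\Gamma_a^\sigma\le C\gamma(\hat r)\hat r^{-1}A\le C\eta\,(\sigma\hat r)^{-1/2}A. \tag{IV.5}$$

(b) The commutation relations give
$$\Delta_2=\tfrac12\phi(G')^2+\phi\big(\beta\mathbf 1_{\sigma'\le|k|<\sigma}-\tfrac12k\cdot G'\big).$$
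By (II.2), $[\Delta_2]_\sigma\le C\sigma$ and $[q\cdot\phi(G')]_\sigma\le C|q|\le C\eta$.

For $|k|<\sigma$ we have $b_kA=A_kb_k$, where $A_k=A-k\cdot\Gamma^\sigma+k^2/2+\omega(k)\ge A/2$ by (a). Also $b_k\hat r=(\hat r+|k|)b_k$ and $\hat r+|k|\le2\hat r$. Thus $\|A^{1/2}\hat r^{-1/2}b_k\xi\|\le2\|b_kA^{1/2}\hat r^{-1/2}\xi\|$. The Cauchy–Schwarz inequality yields
$$\|A^{1/2}\hat r^{-1/2}b(G')\xi\|\le2\,\||k|^{-1/2}G'\|\,\|A^{1/2}\xi\|\le C\sigma^{1/2}\|A^{1/2}\xi\|.$$
With (IV.5), this gives $[\Gamma^\sigma\cdot b(G')]_\sigma\le C\eta$.

(c) The lower bound is (IV.3). By (a), $A/2\le L^\sigma(q)+\sigma\le2A$. So (b) with $\sigma'=0$ and (IV.2) give $\inf\operatorname{spec}L^\sigma(q)\le\varepsilon(q)+C\eta\sigma\le\sigma$ on $\mathcal F$. Soft fibers with $r\ge C_1\sigma$, $C_1$ large, lie above $2\sigma$. By (a), every other soft fiber is bounded below by $(L^\sigma(q)-C\eta A)|_{\mathcal F_\sigma}$. ∎

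### B. The lowest cluster of eigenvalues

Let $\lambda_1(\sigma)\le\lambda_2(\sigma)\le\cdots$ be the min-max values of $L^\sigma|_{\mathcal F_\sigma}$.

**Lemma IV.2.** *There is an integer $d=d(P)\ge2s+1$, depending only on $|P|$, such that $|\lambda_i(\sigma)|\le C\eta(\sigma)\sigma$ for $i\le d$ and all admissible $\sigma$, while $\lambda_{d+1}(\sigma)>\kappa\sigma$ for small $\sigma$. If $\lambda_i(\sigma_*)>\kappa\sigma_*$ for one admissible $\sigma_*$, then $\lambda_i(\sigma)>\kappa\sigma$ for all $\sigma\le\sigma_*/2$.*

*Proof.* Put $x_i(\sigma)=\min\{\lambda_i(\sigma)/(\kappa\sigma),2\}\ge-C\sigma$, and let $1\le t\le4$. By (IV.3), $L^\sigma\ge3\kappa\sigma/t$ on $\mathcal F_{\sigma/t}\ominus\mathcal F_\sigma$. Lemma IV.1(b) and the min-max principle give
$$\big|x_i(\sigma/t)-\min\{t\,x_i(\sigma),2\}\big|\le C_0\,\eta(\sigma).$$
Iteration with $t\in[2,4]$ proves the last assertion.

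Suppose $x_i(\sigma)\ge2C_0\eta(\sigma)$ for some admissible $\sigma$. Each halving of $\sigma$ then multiplies $x_i$ by at least $3/2$, until $x_i$ exceeds $1$. So for each $i$, either $x_i<2C_0\eta$ at all admissible scales, or $x_i>1$ at all small scales.

The first case occurs for $i=1$, by Lemma IV.1(c), and hence for $i\le2s+1$, by (B3). It occurs for only finitely many $i$, because Lemma A.1 and (IV.3) show that the spectrum below $3\kappa\sigma$ is discrete. Rotation invariance of $d$ follows from (IV.1). ∎

A *starting scale* is an admissible $\sigma_0$ such that $\lambda_{d+1}(\sigma)>\kappa\sigma$ for all $\sigma\le\sigma_0$.

**Lemma IV.3.** *Let $(\alpha',P')\to(\alpha,P)$ through points at which $E$ is differentiable in the momentum, and mark the associated quantities by primes. Then $\limsup\eta'(\sigma)\le\eta(\sigma)$ for each $\sigma$. Near $(\alpha,P)$ we have $d'\le d$, and the points with $d'=d$ have a common starting scale.*

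*Proof.* Concavity and continuity give $u'\to u$, so $\mu'(t)\to\mu(t)$. Hence $\limsup\gamma'\le\gamma$, uniformly on $[\sigma,1]$ by monotonicity. This proves the first claim. Also $\lambda_i'(\sigma)\to\lambda_i(\sigma)$ at fixed $\sigma$. Choose $\sigma_*$ with $\eta(\sigma_*)<\eta_*$ and $\lambda_{d+1}(\sigma_*)>\kappa\sigma_*$. Both inequalities persist nearby, and Lemma IV.2 applies. ∎

### C. Construction of analytic frames

Fix a starting scale and put $\sigma_j=2^{-j}\sigma_0$. A subscript $j$ refers to the scale $\sigma_j$; for instance $L_j=L^{\sigma_j}$. Let
$$\mathbb B_j=\{q\in\mathbb C^3:|q|<\rho_j\},\qquad\|\xi\|_j=\sigma_j^{-1/2}\|A_j^{1/2}\xi\|.$$
By (IV.4), $\frac12\le\rho_{j+1}/\rho_j\le2^{-1/2}$, so Cauchy estimates apply from $\mathbb B_j$ to $\mathbb B_{j+1}$. By Lemma IV.1(b), $\|\xi\|_j\le C\|\xi\|_i$ for $i\ge j$.

On $\mathcal F_{j+1}$, the operator $L_j$ has $d$ eigenvalues of size $O(\eta_j\sigma_j)$ and no other spectrum below $\kappa\sigma_j$. Lemma IV.1 and a Neumann series give, for $q\in\mathbb B_j$ and $i\in\{j,j+1\}$,
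$$\|A_j^{1/2}(L_i(q)-z)^{-1}A_j^{1/2}\|_{\mathcal F_{j+1}}\le C\qquad\text{if }\operatorname{Re}z\le\tfrac{\kappa\sigma_j}2,\ |z|\ge\tfrac{\kappa\sigma_j}{16}. \tag{IV.6}$$
The Riesz projections $\Pi_j(q)$, $\Pi_{j+1}(q)$ for the circle $|z|=\kappa\sigma_j/4$ are thus analytic and of rank $d$. The definitions at consecutive scales agree, and $\operatorname{Ran}\Pi_j\subset\mathcal F_j$. With $D_j=\Pi_{j+1}-\Pi_j$,
$$\|A_j^{1/2}\Pi_jA_j^{1/2}\|\le C\sigma_j,\qquad\|A_j^{1/2}D_jA_j^{1/2}\|\le C\eta_j\sigma_j. \tag{IV.7}$$
For an analytic operator function we write $J^\dagger(q)=J(\bar q)^*$.

**Lemma IV.4.** *There are maps $J_j(q):\mathbb C^d\to\mathcal F_j$ and $d\times d$ matrices $h_j(q)$, analytic on $\mathbb B_{j-1}$ (on $\mathbb B_0$ if $j=0$), with*
$$J_j^\dagger J_j=1,\qquad J_jJ_j^\dagger=\Pi_j,\qquad L_j(q)J_j=J_jh_j.$$
*On $\mathbb B_j$ they satisfy $\|J_j\|_j\le C$, $\|h_j\|\le C\sigma_j$, and*
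$$\|J_{j+1}-J_j\|_j\le C\eta_j,\qquad\|J_{j+1}-J_j-D_jJ_j\|_j\le C\eta_j^2,\qquad\|h_{j+1}-h_j\|\le C\eta_j^2\sigma_j. \tag{IV.8}$$
*If $\sum\eta_j<\infty$, then $J_j(0)$ converges to an isometry $J_\infty$ onto $\ker L^0$.*

*Proof.* Kato's operator [11, §I.4.6]
$$U_j=(1-D_j^2)^{-1/2}\big(\Pi_{j+1}\Pi_j+(1-\Pi_{j+1})(1-\Pi_j)\big)$$
intertwines $\Pi_j$ and $\Pi_{j+1}$. It is unitary for real $q$ and equals $1+O(\eta_j)$ on $\mathbb B_j$. By the Schwarz lemma, $\|U_j(q)\|\le1+C\eta_j|q|/\rho_j$.

Choose an isometry $J_0(0)$ onto $\operatorname{Ran}\Pi_0(0)$, and transport it to $\operatorname{Ran}\Pi_0(q)$ by the same formula. Then put
$$J_{j+1}=U_jJ_j=\Pi_{j+1}(1-D_j^2)^{-1/2}J_j,\qquad h_j=J_j^\dagger L_j(q)J_j.$$
The $\rho_j$ decrease geometrically, so $\|J_{j+1}\|\le C$ on $\mathbb B_j$. All bounds but the last now follow from (IV.7).

For the last one, note that $Z=J_j^\dagger J_{j+1}=J_j^\dagger(1-D_j^2)^{1/2}J_j=1+O(\eta_j^2)$, and
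$$Zh_{j+1}-h_jZ=J_j^\dagger(\Delta_1+\Delta_2)J_{j+1}.$$
Since $\Delta_1$ changes the number of photons below $\sigma_j$, we have $J_j^\dagger\Delta_1J_j=0$. The right side is therefore $O(\eta_j^2\sigma_j)$.

If $\sum\eta_j<\infty$, then $J_\infty$ exists and $\|J_\infty\|_j\le C$ for all $j$. As $0\le L^0\le2A_j$, its range lies in $\ker L^0$. Conversely, let $\xi\in\ker L^0$ be a unit vector. Then $\langle\xi,L_j\xi\rangle\le C\eta_j\sigma_j$, whereas $L_j\ge\kappa\sigma_j(\mathbf 1_{\mathcal F_j}-\Pi_j(0))-C\sigma_j^2$. Hence $\Pi_j(0)\xi\to\xi$. ∎

Cauchy's estimates applied to (IV.8) give
$$\|\nabla^m(h_{j+1}-h_j)\|\le C_m\,\eta_j^{2+m}\sigma_j^{1-m}\qquad\text{on }\mathbb B_{j+1}. \tag{IV.9}$$

### D. The sets $\mathcal R_d$

Let $\mathcal R_d$ consist of the points $P\in\mathcal D$ with $d(P)=d$ for which one of the following holds:

- $d=2s+1$;
- $P\ne0$, and $|P|$ is not isolated in $\{|P'|:P'\in\mathcal D,\ d(P')=d\}$.

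A concave function of one variable has countably many points of non-differentiability, and a subset of $\mathbb R$ has countably many isolated points. So the $\mathcal R_d$ cover $\mathcal S$ up to countably many spheres. From now on $P\in\mathcal R_d$. We proceed in four steps.

**Step (1).** *A subsequence of $\hat h_j(z)=\sigma_j^{-1}h_j(\rho_jz)$ converges on the unit ball to a function $\hat h$ which is a multiple of the identity on a real two-dimensional disc whose plane avoids $0$. If $\hat h$ is a homogeneous polynomial, it is therefore scalar everywhere.*

The $\hat h_j$ form a normal family. If $d=2s+1$, they are scalar by (B3).

Otherwise, take radii $r_m\to|P|$, $r_m\ne|P|$, of points of $\mathcal D$ with the same $d$. Choose $j=j(m)$ with $\rho_j/16<|r_m-|P||\le\rho_j/8$. Let $P'=P+q$, with $|P'|=r_m$ and $|q|\le\rho_j/4$. By Lemmas IV.2 and IV.3 at $P'$, the $d$ lowest eigenvalues of $H^{\sigma_j}_{P'-\sigma_j\nabla\ell(u')}|_{\mathcal F_j}$ lie within $o(\sigma_j)$ of each other.

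By (IV.1), these are, up to a common shift, the eigenvalues of $h_j(q')$, where $q'=q+O(\sigma_j)=q+o(\rho_j)$. Along a subsequence, the spherical caps formed by the points $q/\rho_j$ converge to a disc in a plane $z\cdot P/|P|=a$, with $\frac1{16}\le|a|\le\frac18$. On this disc $\hat h$ is scalar.

**Step (2).** *For $\theta=\frac13$, we have $\eta_j\le C2^{-j/3}$.*

Sum (IV.9) with $m=2$, and use $\eta_i\le2^{(j-i)/3}\eta_j$ for $i\le j$. On $\mathbb B_j$, $j\ge1$, this gives
$$\frac{\rho_j^2}{\sigma_j}\|\nabla^2h_j\|\le C2^{-j/3}+C\sum_{i<j}2^{-(j-i)/3}\eta_i^2\le C\delta_j,\qquad\delta_j:=2^{-j/3}+\eta_j^{1/2}.$$
Since $h_j(0)=O(\eta_j\sigma_j)$,
$$h_j(q)=q\cdot\nabla h_j(0)+O(\delta_j\sigma_j). \tag{IV.10}$$

Let $y_j$ be the maximum of $\|\mathbf e\cdot\nabla h_j(0)\|$ over real unit vectors $\mathbf e$. By (IV.10), the function $\hat h$ of Step (1) is linear, hence scalar. By Lemma IV.1(c) and (IV.2), it is nonpositive at real points, so it vanishes. Thus
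$$\liminf_{j\to\infty}y_j/\eta_j=0. \tag{IV.11}$$

Next, Lemma IV.1(c) and (IV.10) give $\mu(\rho_j)\le\rho_jy_j+C\delta_j\sigma_j$. By (IV.9), $|y_{i+1}-y_i|\le C\eta_i^3$. Take $t=\rho_j$ in the definition of $\gamma$. For $n=j+p+1$ we obtain
$$\gamma(\sigma_{n-1})\le y_n+C\big(2^{-p}+\delta_j+(p+1)\eta_j^2\big)2^{(p+1)/3}\eta_n.$$
Choose $p$ large, then $\eta_*$ small, then $n_0$ large. Then $\gamma(\sigma_{n-1})\le y_n+\eta_n/2$ for all $n\ge n_0$.

Suppose $n\ge n_0$ and $y_n<\eta_n/2$. Then $\gamma(\sigma_{n-1})<\eta_n$, and (IV.4) forces $\eta_n=2^{-1/3}\eta_{n-1}$. Consequently,
$$y_{n-1}\le(2^{-4/3}+C\eta_*^2)\,\eta_{n-1}<\eta_{n-1}/2.$$
By (IV.11), this backward induction can be started at arbitrarily large $n$. So $\eta_n=2^{-1/3}\eta_{n-1}$ for all $n\ge n_0$.

*From here on, constants may also depend on $\sigma_0$.* By Lemma IV.3, they are locally uniform in the sense of the theorem.

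**Step (3).** *The Taylor expansion in $(\mathscr J1)$ holds, and $\dim\ker L^0=d$.*

By Step (2) and (IV.9), we have $h_j(0)=O(\sigma_j^{4/3})$, $y_j=O(\sigma_j)$ and $\nabla^2h_j=O(1)$. Apply Lemma IV.1(c) with $|q|\asymp\rho_j\asymp\sigma_j^{2/3}$. This gives
$$|\varepsilon(q)|\le Cq^2. \tag{IV.12}$$
Hence $\gamma(r)\le C\sqrt r$.

We now switch to $\theta=\frac12$ for the rest of the paper, so that $\eta_j\asymp\rho_j\asymp\sigma_j^{1/2}$. Both $h_j(0)$ and $\nabla h_j(0)$ tend to zero. Summing (IV.9), we find a matrix-valued quadratic form $M$ such that, for $j\ge1$,
$$\begin{gathered}h_j(0)=O(\sigma_j^2),\qquad\nabla h_j(0)=O(\sigma_j^{3/2}),\qquad\nabla^2h_j(0)=M+O(\sigma_j),\\ \nabla^3h_j=O(1)\quad\text{on }\mathbb B_j.\end{gathered}\tag{IV.13}$$
The function $\hat h$ of Step (1) is now a positive multiple of $z\cdot Mz$. So $M$ is scalar on $\mathbb C^d$, that is, a real symmetric $3\times3$ matrix.

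Lemma IV.1(c) with $|q|\asymp\sigma_j^{1/2}$ gives $\varepsilon(q)=\frac12q\cdot Mq+O(|q|^3)$. Lemma IV.4 gives $\Pi_P^0=J_\infty J_\infty^*$.

**Step (4).** *The assertions on the spectrum of $H_P^\sigma|_{\mathcal F_\sigma}$ hold.*

Every number in $(\sigma_0/2,\sigma_0]$ is also a starting scale. We may therefore assume, here and below, that $\sigma=\sigma_n$. By (IV.1), the cluster consists of the eigenvalues of $E_P+\sigma\ell(u)+h_n(q_\sigma)$, and $h_n(q_\sigma)=O(\sigma^2)$. Its lowest point is $E_P^\sigma$, by Lemma II.1.

Fix $p$ with $2^p\kappa\ge4$, and consider $L_{n-p}(q_\sigma)$ on $\mathcal F_n$. On $\mathcal F_{n-p}$, its spectrum outside the cluster lies above $2\sigma$. The orthogonal complement consists of soft fibers with $r\ge\sigma$. By (IV.13), their infima are $r-u\cdot Q+O(\sigma^2)$ for $r\le C_1\sigma$, and by (IV.3) they exceed $2\sigma$ for larger $r$.

The $(d+1)$-st min-max value is thus $(1-|u|)\sigma+O(\sigma^2)$. By Lemma IV.1(b), passing to $L_n(q_\sigma)$ changes it by $O(\sigma^{3/2})$. This proves $(\mathscr J1)$. ∎

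With $\bar h_n=d^{-1}\operatorname{tr}h_n$, we record that
$$\bar E_P^\sigma=E_P+\sigma\ell(u)+\bar h_n(q_\sigma),\qquad u_P^\sigma=u+\nabla\bar h_n(q_\sigma)=u+Mq_\sigma+O(\sigma^{3/2}). \tag{IV.14}$$

## V. Proof of Statements $(\mathscr J2)$ and $(\mathscr J3)$

Let $G_j$ and $Y_j$ be the restrictions of $G$ and $Y$ to the shell $\sigma_{j+1}\le|k|<\sigma_j$. Then $\|G_j\|\le C\sigma_j$, and
$$\int Y_jY_j^T\,dk=\alpha\ln2\;I_2,\qquad\int G^{<\sigma}(G^{<\sigma})^T\,dk=\tfrac12\alpha\sigma^2I_0. \tag{V.1}$$

### A. The derivative of the frames

**Lemma V.1.** *On $\mathbb B_n$, we have $\|N^{1/2}J_n\|+\|b(Y^{>\sigma})J_n\|\le C$ and*
$$\nabla J_n=-\sum_{j<n}Mb^*(Y_j)J_j+O(1)=-Mb^*(Y^{>\sigma})J_n+O(1). \tag{V.2}$$
*At $q=0$, we have $\sigma\|A_n^{-1}\nabla J_n\|\le C$ and*
$$J_\infty-J_n(0)=b^*(G^{<\sigma})\cdot\nabla J_n(0)+O(\sigma). \tag{V.3}$$

*Proof.* *(i) One step of the recursion.* Let $j\ge1$ and $q\in\mathbb B_j$. By (IV.8) and Lemma IV.1,
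$$J_{j+1}-J_j=\frac1{2\pi i}\oint(z-L_j(q))^{-1}\,b^*(G_j)\cdot(\Gamma_j+q)J_j\,(z-h_j)^{-1}dz+O(\sigma_j).$$
By (IV.13), $h_j-\bar h_j=O(\sigma_j^{3/2})$. Replacing $h_j$ by the scalar $\bar h_j$ therefore costs $O(\sigma_j)$.

On states with one photon $k$ in the shell, $L_j(q)$ acts as $L_j(q-k)+\omega(k)$, which has no spectrum inside the contour. We take the residue at $\bar h_j$. By Lemma IV.1(a), replacing $q-k$ by $q$ costs another $O(\sigma_j)$. With $T_k=(L_j(q)+\omega(k)-\bar h_j)^{-1}$ on $\mathcal F_j$, we obtain
$$J_{j+1}-J_j=-\int b_k^*\,G_j(k)\cdot T_k(\Gamma_j+q)J_j\,dk+O(\sigma_j).$$

Differentiating $L_j(q)J_j=J_jh_j$ gives
$$(\Gamma_j+q)J_j=J_j\nabla h_j-(L_j(q)-\bar h_j)\nabla J_j+\nabla J_j\,(h_j-\bar h_j). \tag{V.4}$$
Here $\|\nabla J_j\|\le C\sigma_j^{-1/2}$ by Cauchy's estimate, $\|T_k\|\le C/\sigma_j$ by (IV.6), and $\nabla h_j=Mq+O(\sigma_j)$. Hence
$$J_{j+1}-J_j=-(Mq)\cdot b^*(Y_j)J_j+\int b_k^*\,G_j(k)\cdot(1-\omega T_k)\nabla J_j\,dk+O(\sigma_j). \tag{V.5}$$

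*(ii) Proof of (V.2).* Let $x_j=\sup_{\mathbb B_j}\|\nabla J_j\|$. The sum of the last two terms in (V.5) is analytic and $O(\sigma_j(1+x_j))$. Cauchy's estimate gives, on $\mathbb B_{j+1}$,
$$\nabla J_{j+1}=\nabla J_j-Mb^*(Y_j)J_j+O\big(\sigma_j^{1/2}(1+x_j)\big). \tag{V.6}$$
So $1+x_{j+1}\le(1+C\sigma_j^{1/2})(1+x_j)+C$, whence $x_j\le Cj$. The errors in (V.6) are then summable, which proves the first equality in (V.2).

Let $N_j$ count the photons in the $j$-th shell. Since $\sigma_j(N_j+1)\le CA_j$, the bound (IV.8) yields
$$\|(N_j+1)^{1/2}(J_n-J_j)\|\le C\sigma_j^{1/2}.$$
Moreover $N_jJ_j=0$, and the number of photons above $\sigma_0$ is bounded by $CA_0$. Summing over the shells gives the bounds on $N^{1/2}J_n$ and $b(Y^{>\sigma})J_n$, and the second equality in (V.2).

*(iii) The case $q=0$.* Let $j<n$ and $\zeta=b^*(Y_j)J_j$. Its range lies in $\mathcal F_{j+1}\ominus\mathcal F_j$, where $L_j\ge\kappa\sigma_j$. So $\zeta=L_j\zeta'$ with $\|\zeta'\|_j\le C/\sigma_j$. Write
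$$\sigma A_n^{-1}\zeta=\sigma A_n^{-1}L_n\zeta'+\sigma A_n^{-1}(L_j-L_n)\zeta'.$$
The first term is $O(\sigma/\sigma_j)$. The second is $O(\sigma_j^{1/2})$, because both $[L_j-L_n]_{\sigma_j}$ and $\|\sigma A_n^{-1}A_j^{1/2}\|$ are $O(\sigma_j^{1/2})$. Summing over $j$ in (V.2) gives $\sigma\|A_n^{-1}\nabla J_n\|\le C$.

The same bound at scale $j$ shows that $\omega T_k\nabla J_j=O(1)$. So (V.5) becomes
$$J_{j+1}-J_j=b^*(G_j)\cdot\nabla J_j+O(\sigma_j).$$
By (V.6), $\|\nabla J_j-\nabla J_n\|\le C(j-n)$ for $j\ge n$. Summing over $j\ge n$ proves (V.3). ∎

### B. Adjusting the Bogoliubov transformation

The divergent part of $\nabla J_n$ in (V.2) is cancelled by a change of velocity. Put
$$\tilde J(q,v)=W_\sigma(v)W_\sigma(u)^*J_n(q).$$

**Lemma V.2.** *For real $q,q'\in\mathbb B_n$ and $v,v'=u+O(\sigma^{1/2})$,*
$$\|\tilde J(q,v)-\tilde J(q',v')\|\le C|q-q'|+C|\ln\sigma|^{1/2}\,|v-v'-M(q-q')|.$$

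*Proof.* The $f_v$ are real, so the operators $W_\sigma(v)$ commute. Along the segment joining the two points, the derivative of $\tilde J$ is a unitary applied to
$$\dot q\cdot\nabla J_n+\dot v\cdot\big(b^*(Y_v^{>\sigma})-b(Y_v^{>\sigma})\big)J_n.$$
We have $\|Y_v^{>\sigma}-Y^{>\sigma}\|\le C|v-u||\ln\sigma|^{1/2}\le C$. By Lemma V.1, the displayed expression equals
$$(\dot v-M\dot q)\cdot b^*(Y^{>\sigma})J_n+O(|\dot q|+|\dot v|).$$
Finally, $\|b^*(Y^{>\sigma})J_n\|\le C|\ln\sigma|^{1/2}$. ∎

*Proof of $(\mathscr J2)$.* By (IV.1), $\Phi=\tilde J(q_\sigma,u_P^\sigma)x$ for a unit vector $x\in\mathbb C^d$. Lemma V.2 and (IV.14) give $\Phi=J_n(0)x+O(\sigma)$.

The main term in (V.3) is orthogonal to $\mathcal F_\sigma$. Hence $J_\infty^*J_n(0)=1+O(\sigma)$ and $\Pi_P^0\Phi=J_\infty x+O(\sigma)$. By (V.2) and (V.3),
$$\Phi-\Pi_P^0\Phi=\sum_{j<n}b^*(G^{<\sigma})\cdot Mb^*(Y_j)J_j(0)x+O(\sigma). \tag{V.7}$$
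The terms of the sum are mutually orthogonal. By (V.1), each has squared norm $c_P^2\sigma^2\ln2$. The sum therefore has norm $c_P\,\sigma(\ln(\sigma_0/\sigma))^{1/2}$, for every $x$. Since the two projections have the same finite rank, $\|\Pi_P^\sigma-\Pi_P^0\|=\|(1-\Pi_P^0)\Pi_P^\sigma\|$. This proves (III.2).

To obtain (III.1), use the second form of (V.2) in (V.7). It remains to show that $b^*(Y^{>\sigma})\xi=O(1)$ for $\xi=\Phi-J_n(0)x$. The Weyl operator in $\tilde J(q_\sigma,u_P^\sigma)$ shifts $b(Y^{>\sigma})$ by $O(\sigma|\ln\sigma|)$, so $b(Y^{>\sigma})\xi=O(1)$ by Lemma V.1. Now use $\|b^*(F)\xi\|^2=\|F\|^2\|\xi\|^2+\|b(F)\xi\|^2$. ∎

*Proof of $(\mathscr J3)$.* Suppose first that $\sigma\ge|P'-P|^{3/2}$. Then $q'=q_\sigma+P'-P$ lies in $\mathbb B_n$. By (IV.1), $u_{P'}^\sigma=u+\nabla\bar h_n(q')$, and $\Pi_{P'}^\sigma$ is the projection onto the range of $\tilde J(q',u_{P'}^\sigma)$. By (IV.13),
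$$u_{P'}^\sigma-u_P^\sigma=M(P'-P)+O(\sigma^{1/2}|P'-P|).$$
Lemma V.2 gives the claim.

If $\sigma<\sigma':=|P'-P|^{3/2}$, replace $\sigma$ by $\sigma'$ at both momenta. By (III.2) and (IV.14), the error is $O(\sigma'|\ln\sigma'|^{1/2})=O(|P'-P|)$. ∎

## VI. Proof of Statement $(\mathscr J4)$

### A. A family of traces closed under the flow in $\sigma$

All operators now act on $\mathcal F_\sigma$, and $\Pi(q)$ is the cluster projection of $L^\sigma(q)$. For $|q|<c\sigma^{1/2}$ and $\operatorname{Re}w>-\kappa\sigma/2$, we consider three *propagators*:
$$\Pi(q),\qquad\Theta(q)=L^\sigma(q)\Pi(q),\qquad R(q,w)=(L^\sigma(q)+w)^{-1}(1-\Pi(q)).$$
They are given by
$$\frac1{2\pi i}\oint\varphi(z)(L^\sigma(q)-z)^{-1}dz,\qquad\varphi(z)=-1,\quad-z,\quad(z+w)^{-1}, \tag{VI.1}$$
along a contour in the region (IV.6) that encloses the cluster and $-w$.

A *vertex* is a component of $\Gamma^\sigma$, or a fixed bounded operator $B$ on a factor $\mathcal F_\rho$. The latter include $1$ and the spin matrices. A *word* is a function
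$$F(\sigma,x)=\operatorname{tr}(X_1Z_1\cdots X_pZ_p),$$
with propagators $X_i$ and vertices $Z_i$, where at least one $X_i$ is $\Pi$ or $\Theta$. Here $x$ lists the arguments $(q_i,w_i)$. The scaled variable $\hat x=x/\sigma$ ranges over compact subsets of the convex open set
$$\mathcal X=\big(\mathbb C^3\times\{\operatorname{Re}\hat w>-\kappa/2\}\big)^p,$$
which contains $0$. The degree of a word is the sum of the degrees of its letters:
$$\deg\Pi=\deg B=0,\qquad\deg R=-1,\qquad\deg\Gamma=\tfrac12,\qquad\deg\Theta=\tfrac54.$$
By (IV.6), (IV.13) and Lemma IV.1(a), we have $\|A_\sigma^{1/2}XA_\sigma^{1/2}\|\le C\sigma^{\deg X+1}$ and $[Z]_\sigma\le C\sigma^{\deg Z-1}$. For $\Theta$ this holds with room to spare. Thus $F(\sigma,\sigma\hat x)$ is analytic in $\hat x$, and locally uniformly
$$F(\sigma,\sigma\hat x)=O(\sigma^{\deg F}). \tag{VI.2}$$

**Lemma VI.1.** *At fixed $x$, a word is locally Lipschitz in $\sigma$. For $\hat x$ in a compact set, $\sigma\partial_\sigma F(\sigma,x)$ is, up to an error of arbitrarily high order in $\sigma$, a finite sum of terms*
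$$\sigma^l\int a\;F'(\sigma,\sigma\hat x'),\qquad l\in\mathbb Z,\qquad l+\deg F'\ge\deg F+\tfrac12.$$
*Here $F'$ is a word, and the integral runs over $S^2$ and at most two fixed contours. The coefficient $a$ and the argument $\hat x'$ are independent of $\sigma$, analytic in $\hat x$, and stay in compact sets.*

*If $F$ contains no $\Theta$, then $\sigma\partial_\sigma F=O(\sigma^{\deg F+1})$, even for $|q_i|<c\sigma^{1/2}/2$.*

*Proof.* Lower the cutoff from $\sigma$ to $\sigma-\delta$, and let $G'$ be the restriction of $G$ to the thin shell in between. Then $\Gamma^\sigma$ changes by $\phi(G')$, and $L^\sigma(q)$ changes by
$$\int_{\rm shell}(b_k^*\,\Xi_k+\Xi_k^\dagger\,b_k)\,dk+\tfrac12\phi(G')^2,\qquad\Xi_k=G(k)\cdot(\Gamma^\sigma+q-k/2)+\beta(k).$$
As forms, the linear terms are $O(\delta^{1/2})$ and the quadratic term is $O(\delta)$, locally uniformly in $\sigma>0$. Expand the resolvents in (VI.1), and with them the word, to second order in $\delta^{1/2}$.

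The word contains a letter $\Pi$ or $\Theta$. In the expansion of this letter, split each resolvent into its pole part and a part analytic inside the contour. The term without pole parts integrates to zero. So every term contains an unperturbed projection $\Pi$, whose range has no shell photons. In particular, all terms have bounded rank, and the remainder in the trace is $O(\delta^{3/2})$.

The first order vanishes, since it changes the number of shell photons. At second order, either $\phi(G')^2$ is replaced by its vacuum expectation, or one photon $k$ is emitted and reabsorbed. Dividing by $\delta$ gives an integral over the sphere $|k|=\sigma$. While the photon is present, $\Gamma^\sigma$ acts as $\Gamma^\sigma-k$, the operator $L^\sigma(q)$ acts as $L^\sigma(q-k)+\omega(k)$, and unexpanded letters $\Pi,\Theta$ vanish.

We now count degrees, giving $\sigma$ the degree $1$. The factor $\sigma$ in $\sigma\partial_\sigma$, the area of the sphere and the two factors $G$ together contribute $\sigma^2$. We assign one power of $\sigma$ to each end of the photon line.

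- An end inside a propagator adds a resolvent and a vertex of degree at least $\frac12$. It gains at least $\frac12$.
- An end that replaces a letter $\Gamma$ gains $\frac12$.
- The term $\phi(G')^2$ adds one resolvent and gains $1$.

The total gain is at least $1$, which proves the last assertion. Formula (VI.1) represents $\Theta$ with degree $1$ instead of $\frac54$. At most two letters are expanded, so in general the gain is at least $\frac12$.

Finally, every full resolvent that occurs has a spectral parameter $\zeta$ with $\operatorname{Re}\zeta<\kappa\sigma/2$ and $|\zeta|\asymp\sigma$. We convert it into propagators by
$$(L^\sigma(q)-\zeta)^{-1}=R(q,-\zeta)-\sum_{m\ge0}\zeta^{-m-1}\Theta(q)^m\Pi(q).$$
The $m$-th term has degree $-1+m/4$, so the series may be truncated. Rescaling the contours by $\sigma$ gives the stated form. ∎

### B. Integration of the flow

We say that a function of $(\sigma,\hat x)$ has an *expansion of order $a$* if it equals a finite sum $\sum\sigma^l(\ln\sigma)^m\psi_{lm}(\hat x)$ up to $O(\sigma^a)$, locally uniformly on $\mathcal X$. Here $l<a$ and $m\ge0$ are integers, and the $\psi_{lm}$ are analytic.

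**Lemma VI.2.** *Let $a\notin\mathbb Z$. If $(\sigma\partial_\sigma F)(\sigma,\sigma\hat x)$ has an expansion of order $a$, so does $F(\sigma,\sigma\hat x)$.*

*Proof.* Restrict $\hat x$ to a compact convex neighborhood of $0$ in $\mathcal X$, and fix a small $\sigma_*$. Then
$$F(\sigma,\sigma\hat x)=F(\sigma_*,\sigma\hat x)-\int_\sigma^{\sigma_*}\Big(\sum_{l,m}\tau^l(\ln\tau)^m\psi_{lm}\big(\tfrac\sigma\tau\hat x\big)+r\big(\tau,\tfrac\sigma\tau\hat x\big)\Big)\frac{d\tau}\tau,$$
where $r(\tau,\cdot)=O(\tau^a)$ is analytic. The first term is a power series in $\sigma$.

Let $p$ be the least nonnegative integer above $a$. Split each $\psi_{lm}$ and $r(\tau,\cdot)$ into its Taylor terms at $0$ of degree $i<p$ and a remainder. There are four kinds of contributions.

- A Taylor term of $\psi_{lm}$ gives $\sigma^i\int_\sigma^{\sigma_*}\tau^{l-i-1}(\ln\tau)^md\tau$, which has the required form.
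- For the remainder $\tilde\psi$ of $\psi_{lm}$, extend the integral to infinity at the cost $O(\sigma^p)$. The result is $\sigma^l\int_1^\infty t^{l-1}(\ln\sigma+\ln t)^m\tilde\psi(\hat x/t)\,dt$.
- For a Taylor term of $r$, extend the integral down to $0$ at the cost $O(\sigma^a)$. The result is a multiple of $\sigma^i$.
- The remainder of $r$ contributes at most $C\int_\sigma^{\sigma_*}\tau^{a-1}(\sigma/\tau)^pd\tau=O(\sigma^a)$. ∎

We claim that every word has an expansion of order $\deg F+m/2-1/8$, for every $m\ge0$. For $m=0$ this is (VI.2). These orders are never integers, so Lemmas VI.1 and VI.2 give the induction step.

Apply this to $\operatorname{tr}\Theta(q)$ and its gradient at $\hat q=\nabla\ell(u)$. By (IV.14), we obtain the expansions of $\bar E_P^\sigma$ and $u_P^\sigma$. The trace in $(\mathscr J4)$ is the word $\operatorname{tr}(\Pi(q_\sigma)B')$, where $B'=W_\sigma(u)BW_\sigma(u)^*$ does not depend on $\sigma\le\rho$. No negative powers occur, because these quantities are bounded.

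### C. The first terms

Write $\bar h^\sigma(q)=d^{-1}\operatorname{tr}\Theta(q)$, and let $|q|\le\sigma$. For this word, the computation in Lemma VI.1 is ordinary second-order perturbation theory:
$$-\partial_\sigma\bar h^\sigma(q)=\int_{|k|=\sigma}\Big(\tfrac12|G|^2-\frac1d\sum_{m\ge0}\operatorname{tr}\,\Theta(q)^m\Pi(q)\,\Xi_k^\dagger\,(L^\sigma(q-k)+\omega)^{-m-1}\,\Xi_k\Big).$$
Here $|G|^2=O(1/\sigma)$. We may discard the following contributions to the integrand, each of which is $O(1)$.

- *The terms with $m\ge1$.* They are $O(1)$ because $\Theta=O(\sigma^2)$.
- *The pole part of the resolvent.* The function $J_n^\dagger(q')\Gamma^\sigma J_n(q)$ is $O(\sigma^{1/2})$ on $\mathbb B_n\times\mathbb B_n$, and $O(\sigma^{3/2})$ at the origin by (V.4). By Cauchy's estimate, $\Pi(q-k)\Gamma^\sigma\Pi(q)=O(\sigma)$.
- *The terms containing $\Xi_k-G\cdot\Gamma^\sigma=O(\sigma^{1/2})$.* The words $\operatorname{tr}(\Pi BR\,\Gamma)$ and $\operatorname{tr}(\Pi\,\Gamma RB)$ have degree $-\frac12$. By the last assertion of Lemma VI.1, their $\sigma$-derivatives are $O(\sigma^{-1/2})$, so they are bounded. Also $\|R\|=O(1/\sigma)$.

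The integrand is thus $\frac12|G|^2-G\cdot T(q,q-k,\omega)G+O(1)$, where
$$T_{aa'}(q,q',w)=d^{-1}\operatorname{tr}\,\Pi(q)\,\Gamma_a^\sigma R(q',w)\,\Gamma_{a'}^\sigma.$$
This word has degree $0$. So at scale $\tau$ we have $\partial_\tau T=O(1)$, for $|q|,|q'|<c\tau^{1/2}/2$ and $w/\tau$ in a compact set. Apply Cauchy's estimates and integrate in $\tau$ down to $\sigma$. This gives $\nabla_{q,q'}T=O(1)$ and $\partial_w^2T=O(1/\sigma)$ for $|q|,|q'|\le2\sigma$ and $0\le w\le2\sigma$. Therefore
$$T(q,q-k,\omega)=T(0,0,0)+\omega\,\partial_wT(0,0,0)+O(\sigma).$$

By second-order perturbation theory in $q$ and (IV.13), the symmetric part of $T(0,0,0)$ is
$$\tfrac12\big(1-\nabla^2\bar h^\sigma(0)\big)+O(\sigma)=\tfrac12(1-M)+O(\sigma).$$
Next, $\Pi\nabla J_n=O(1)$ at $q=0$, by Lemma V.1. So (V.4) gives $R(0,0)\Gamma^\sigma J_n=-\nabla J_n+O(1)$. Since $\partial_wR=-R^2$, formulas (V.1) and (V.2) yield
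$$\partial_wT(0,0,0)=-\alpha|\ln\sigma|\,MI_2M+O(|\ln\sigma|^{1/2}).$$

Integrating over the sphere, we find, uniformly for complex $|q|\le\sigma$,
$$-\partial_\sigma\bar h^\sigma(q)=\tfrac\alpha2\sigma\operatorname{tr}(I_0M)+\alpha^2\sigma^2|\ln\sigma|\operatorname{tr}(I_{-1}MI_2M)+O(\sigma^2|\ln\sigma|^{1/2}).$$
The main terms do not depend on $q$, so $\partial_\sigma\nabla\bar h^\sigma(0)=O(\sigma|\ln\sigma|^{1/2})$. Integrate both estimates from $0$ to $\sigma$ at $q=0$. By (IV.13),
$$\bar h^\sigma(q_\sigma)=\bar h^\sigma(0)+q_\sigma\cdot\nabla\bar h^\sigma(0)+\tfrac12q_\sigma\cdot Mq_\sigma+O(\sigma^3),$$
$$\nabla\bar h^\sigma(q_\sigma)=\nabla\bar h^\sigma(0)+Mq_\sigma+O(\sigma^2).$$
With (IV.14), this gives (III.3) with an extra factor $|\ln\sigma|^{1/2}$ in the remainders. That factor can be dropped, because the complete expansions contain only integer powers of $\ln\sigma$. ∎

## VII. Proof of Statement $(\mathscr J5)$ and of the Corollary

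Let $P\in\mathcal R_{2s+1}$. By (B3), the cluster is a single eigenvalue, so $\bar E^\sigma=E^\sigma$ near $P$.

By Lemma IV.3, every nearby point $(\alpha',P')$ at which $E$ is differentiable in the momentum has $d'=2s+1$. It therefore satisfies (IV.12) with a common constant. Such points are dense and their gradients are bounded. Passing to limits, we find for every nearby $(\alpha',P')$ a vector $u'$ with
$$|E_{P'+q}-E_{P'}-u'\cdot q|\le Cq^2.$$
So $E$ is differentiable at all nearby points, and openness follows.

If $\alpha=0$ and $|P|<1$, then $L^\sigma=\frac12(P^f)^2+H^f-P\cdot P^f$, and $d=2s+1$. If $s=0$ and $P=0$, then (B2) and concavity give $0\le E_q-E_0\le q^2/2$. Hence $0\in\mathcal D$, $u=0$ and $\sum\eta_j<\infty$. By Lemma IV.4 and (B2), $d=\dim\ker(H_0^0-E_0)=1$. This completes the proof of Theorem III.1. ∎

*Proof of Corollary III.2.* By $(\mathscr J5)$ and compactness, the theorem holds with $d=1$ and uniform constants for $|P|\le p$ and small $\alpha\ge0$. As $\alpha\to0$, we have $E_P\to P^2/2$. The uniform Taylor expansion then gives $M\to\mathbf 1$, so $c_P>0$ for small $\alpha>0$.

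At a fixed small $\sigma$, the projection $\Pi_P^\sigma$ tends to the vacuum projection as $\alpha\to0$. With (III.2), this gives $\|\Pi_P^\sigma\Omega\|\ge\frac12$ for all smaller $\sigma$. Lipschitz continuity of $\Phi_P^\sigma$ now follows from $(\mathscr J3)$. The wave functions of $\Phi_P^\sigma$ are real, so $\|\Phi_P^\sigma-\Phi_P^0\|$ agrees with $\|\Pi_P^\sigma-\Pi_P^0\|$ up to third order. At $P=0$, we have $I_0=I_2=\frac{8\pi}3\mathbf 1$. ∎

## Appendix: Discreteness of the Low-Lying Spectrum

Statements of this type go back to [6]. We include a proof for the sharp infrared cutoff.

**Lemma A.1.** *For $\sigma>0$, the spectrum of $H=H_P^\sigma|_{\mathcal F_\sigma}$ below $\inf_{|k|\ge\sigma}(E^\sigma_{P-k}+|k|)$ is discrete.*

*Proof.* Let $\lambda$ lie below this threshold, and put $H_k=H^\sigma_{P-k}+|k|$. Constants may depend on $\sigma$ and $\lambda$. On $\mathcal F_\sigma$ we have $H_k\ge\sigma N/2-C$, and hence $H_k-\lambda\ge c(N+1)$, uniformly in $|k|\ge\sigma$. The pull-through formula reads
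$$b_k\xi=(H_k-\lambda)^{-1}b_k(H-\lambda)\xi-S(k)\xi,$$
$$S(k)=(H_k-\lambda)^{-1}\big(g(k)\cdot(P-P^f+\phi(g^{>\sigma}))+\beta(k)\big).$$
The first term has norm at most $C\|(H-\lambda)\xi\|$ in $L^2(dk;\mathcal F_\sigma)$. By (B1), the formula therefore extends from finite-particle vectors of compact support to $D(H)$.

The function $S$ is a finite sum of bounded scalar functions times norm-continuous operator functions on a compact shell. So it can be approximated uniformly by simple functions. Given $\delta>0$, there is thus a finite-rank projection $\pi$ on the one-photon space with $\|((1-\pi)\otimes1)S\|\le\delta$.

Let $\xi_n$ be unit vectors with $(H-\lambda)\xi_n\to0$. Then $\langle\xi_n,N\xi_n\rangle\le C$ and $\limsup\langle\xi_n,d\Gamma(1-\pi)\xi_n\rangle\le\delta^2$. Consider the finite-dimensional space of states with at most $m$ photons, all in $\operatorname{Ran}\pi$. The squared distance of $\xi_n$ from it is at most $\delta^2+C/m+o(1)$. So $\xi_n$ cannot tend weakly to zero, and $\lambda$ is not in the essential spectrum. ∎
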